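# Non-equilibrium fluctuations of one-dimensional exclusion with arbitrary slow bonds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the non-equilibrium fluctuations of the symmetric nearest-neighbour exclusion process on $\mathbb Z$ whose rescaled resistances converge to a measure $W$. The measure may be singular, and it may have dense atoms or infinite atoms. Under a mild lower bound on the resistances, we prove functional central limit theorems for the density, the current and a tagged particle. Out of equilibrium the limit is not determined by $W$: each finite atom carries one further parameter, a Fano factor in $[1/3,1]$, and every value occurs. For a single slow bond of rate $\alpha n^{-\beta}$, the results answer two open questions of Erhard, Franco, Gonçalves, Neumann and Tavares.

## 1. Introduction

### Previous results

Franco, Gonçalves and Neumann [1] studied symmetric exclusion with one bond of rate $\alpha n^{-\beta}$, started **in equilibrium**. They found three Ornstein–Uhlenbeck limits for the density, according as $\beta<1$, $\beta=1$ or $\beta>1$. They also proved finite-dimensional convergence of the current and of a tagged particle. For $\beta>1$, these two limits vanish at the slow bond.

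The strongest related results known to me are the following.

* Erhard, Franco, Gonçalves, Neumann and Tavares [2] proved non-equilibrium fluctuations of the **density** for **$\beta=1$**, assuming initial correlations of order $1/n$. Their Open Question 2 asks for the current and the tagged particle. Their Open Question 3 asks for $\beta\ne1$.
* For conductances described by a general $W$, the hydrodynamic limit [3,4] and the **equilibrium** density fluctuations on the torus [5] are known.
* Jara and Landim [6] proved finite-dimensional non-equilibrium limits for a tagged particle, for smooth profiles and homogeneous or uniformly elliptic i.i.d. conductances.
* For the homogeneous model, convergence in path space is known in equilibrium [7], and for the current out of equilibrium [8].
* Saha, Jangid, Sharma and Sadhu [9] used macroscopic fluctuation theory and simulations to find the current statistics for several consecutive equal slow bonds. Their derivation is not rigorous. It predicts a dependence on the number of bonds. Fano factors of barriers in series are classical in physics [10].

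### What is new

1. A central limit theorem for the dynamical fluctuations, for general $W$ and **every** initial law with a macroscopic profile (Theorem 1). No regularity or correlation assumption is made.
2. Functional limits for the density, current and tagged particle (Theorems 2 and 3). They cover the slow bond for all $\beta$, which answers Open Questions 2 and 3 of [2]. To my knowledge, the functional non-equilibrium limit for the tagged particle is new even without a slow bond.
3. A description of all subsequential limits for a given $W$, and a proof that they can differ (Theorem 4).
4. The nondegenerate scaling limits that replace the zero limits of [1] for $1<\beta\le2$ (Theorem 5).

The proofs use several known ideas: the mild formulation of exclusion [11], Stone's time change [12] (used for exclusion in [3]), negative correlations [13], the Duhamel formula for correlations (as in [2]), and the relation between current and tagged particle [6]. The main new step is Section 4. Correlations inside a barrier need not vanish, and we identify them with those of a finite system between two reservoirs.

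## 2. Setting and results

### The model

For each $n$, let $w_x=w_x^n\in(0,\infty)$, $x\in\mathbb Z$, with $\inf_xw_x>0$. *Edge $x$* is $\{x,x+1\}$. In the process $\eta_t\in\{0,1\}^{\mathbb Z}$, the values at the ends of edge $x$ are exchanged at rate $n/w_x$. Put
$$W_n=\sum_xw_x\delta_{x/n},\qquad D_t(x)=(\eta_t(x)-\eta_t(x+1))^2,\qquad \chi(\rho)=\rho(1-\rho).$$
Let $J_t(x)$ be the net number of particles crossing edge $x$ to the right during $[0,t]$.

The letters $x,y,z$ denote integers and $u,v$ denote reals. A function of $x$ is also regarded as a function of $u=x/n$, by linear interpolation. The symbol $\Rightarrow$ denotes convergence in law, locally uniformly in all variables, to a continuous limit.

We always assume:

**(W)** $W$ is a Borel measure on $\mathbb R$, positive on open intervals and infinite on every half-line. There is a locally finite set $\mathcal B$ of atoms of infinite mass, and $W$ is finite on compact subsets of $\mathbb R\setminus\mathcal B$. Moreover, $W_n(I)\to W(I)$ for every bounded interval $I$ whose endpoints are not atoms.

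For sites $a<b$, let $R=\sum_{a\le z<b}w_z$. Consider the process on $\{a,\dots,b\}$ in which the end sites are reservoirs, $\eta(a)\equiv1$ and $\eta(b)\equiv0$. Let $E_*$ be its stationary expectation. Its *Fano factor* is
$$F_n(a,b)=\sum_{a\le z<b}\frac{w_z}{R}\,E_*D(z).$$
A *window* at an atom $u\notin\mathcal B$ is a sequence $a_n<b_n$ with $a_n/n,\ b_n/n\to u$ and $R_n\to W(\{u\})$.

**(F)** Every atom $u\notin\mathcal B$ has a window along which $F_n(a_n,b_n)$ converges, to $F(u)$ say.

By Theorem 4, (F) always holds along a subsequence. The next condition is used only for tightness.

**(P)** For every $L$ there are $c,\kappa>0$ such that $w_x+\dots+w_{x+k-1}\ge c(k/n)^\kappa$ for all $n$, $|x|\le Ln$ and $1\le k\le n$.

**The slow bond model** of [1], in diffusive time and shifted by one site, has $w_x=1/n$ for $x\neq0$ and $w_0=n^{\beta-1}/\alpha$. It satisfies (W), (F) and (P), with
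$$W=du\ \ (\beta<1),\qquad W=du+\alpha^{-1}\delta_0,\ F(0)=1\ \ (\beta=1),\qquad W=du+\infty\,\delta_0\ \ (\beta>1).$$
The case $\beta=\infty$ reduces to $\beta=4$. Indeed, the slow clock then rings $O(n^{-2})$ times on average, and each ring changes any current by at most one.

There are two other natural examples.

* Let $w_x=r_x/n$, where $(r_x)$ is stationary, ergodic, integrable and bounded away from zero. All three conditions hold almost surely.
* Let $w_x=n^{-1/\gamma}r_x$, where $r_x\ge1$ are i.i.d. with $P(r_x>s)\sim s^{-\gamma}$ and $0<\gamma<1$. Apply Skorokhod's representation to the classical joint convergence of $W_n$ and $\sum_x\delta_{(x/n,w_x)}$. Then (W) and (F) hold almost surely, with $W$ a stable random measure and $F\equiv1$.

### The limit

Let $B$ be Brownian motion from $u$. Normalize its local time $\ell$ so that $(B_r-v)^+-\ell(r,v)$ is a martingale. Set
$$\Lambda(r)=\int\ell(r,v)W(dv),\qquad \vartheta_t=\inf\{r:\Lambda(r)>t\},\qquad Z_t=B_{\vartheta_t},\qquad Q_tf(u)=E_uf(Z_t).$$
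Thus $Z$ is the diffusion with generator $\frac d{dW}\frac d{du}$, absorbed on $\mathcal B$. For the slow bond it is free, sticky at $0$, or absorbed at $0$ in the three regimes.

On $\mathbb R\setminus\mathcal B$, $Z$ has a symmetric continuous transition density $q_t(u,v)$ with respect to $W$. This density is positive on the diagonal and satisfies the Chapman–Kolmogorov equations. The kernel $\mathcal G=\int_0^\infty e^{-t}q_t\,dt$ is finite and continuous [14, §4.11].

For $\varrho:\mathbb Z\to[0,1]$, define $m[\varrho]$ by $m[\varrho](0)=0$ and $m[\varrho](x-1)-m[\varrho](x)=\varrho(x)/n$. A sequence $\varrho^n$ *has profile* $\rho_0:\mathbb R\to[0,1]$ if
$$m[\varrho^n](u)\to m_0(u):=-\int_0^u\rho_0\qquad\text{for every }u.$$
For random sequences, the convergence is in probability. Put
$$m_t=Q_tm_0,\qquad \rho_t=-\partial_um_t.$$
We will see that $\rho_t$ is the hydrodynamic profile. For $t>0$ and $u\notin\mathcal B$, the one-sided derivatives $\rho_t(u\pm)$ exist, and they agree unless $u$ is an atom. Define
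$$A_t(u)=\chi(\rho_t(u-))+\chi(\rho_t(u+))+F(u)\big(\rho_t(u+)-\rho_t(u-)\big)^2, \tag{1}$$
with the last term zero off the atoms. Let $\xi$ be white noise of intensity $ds\,W(dv)$ on $(0,\infty)\times(\mathbb R\setminus\mathcal B)$. Set
$$N_t(u)=\int_0^t\!\!\int q_{t-s}(u,v)\sqrt{A_s(v)}\;\xi(ds,dv)\quad(u\notin\mathcal B),\qquad N_t(u)=0\quad(u\in\mathcal B).$$

### Results

**Theorem 1 (dynamical fluctuations).** *Assume (W) and (F), and let $\eta_0$ have profile $\rho_0$. Put*
$$N^n_t(x)=n^{-1/2}\big(J_t(x)-E[J_t(x)\mid\eta_0]\big).$$
*Then $N^n\to N$ in finite-dimensional distributions. Under (P), $N^n\Rightarrow N$ on $[0,\infty)\times\mathbb R$. Both statements also hold conditionally on $\eta_0$, in probability. In particular, $N^n$ is asymptotically independent of $\eta_0$.*

To include the initial fluctuations, fix deterministic $\rho_0^n:\mathbb Z\to[0,1]$ with profile $\rho_0$. Let $\rho^n_t$ and $\bar J_t$ be the mean density and mean current of a process with initial means $\rho_0^n$. Put
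$$H_t=n\,m[\eta_0]+J_t,\qquad m^n_t=m[\rho^n_0]+\bar J_t/n,\qquad h^n_t=n^{-1/2}(H_t-n\,m_t^n).$$

**(I)** $h_0^n\Rightarrow h_0$, and the variables $\sup_u|h^n_0(u)|/(1+|u|)$ are tight.

Condition (I) holds for every deterministic sequence with a profile: take $\rho^n_0=\eta_0$ and $h_0=0$. By the Lindeberg–Donsker theorem and Doob's inequality, it also holds for product measures with means $\rho_0(x/n)$, if $\rho_0$ is a.e. continuous. In that case $h_0$ has independent Gaussian increments with variance measure $\chi(\rho_0)\,du$.

**Theorem 2 (current and density).** *Assume (W), (F), (P) and (I). Then $h^n_t\Rightarrow h_t:=Q_th_0+N_t$, with $N$ independent of $h_0$. Jointly with this,*
$$\frac{J_t(u)-\bar J_t(u)}{\sqrt n}\Rightarrow h_t(u)-h_0(u),\qquad \frac1{\sqrt n}\sum_xf(\tfrac xn)\big(\eta_t(x)-\rho_t^n(x)\big)\Rightarrow\int h_t\,df$$
*for any finite collection of compactly supported $f$ of bounded variation. In the slow bond model it suffices that $f(\pm\infty)=0$ and $\int(1+|u|)\,|df|<\infty$. Without (P), the height and the current converge in finite-dimensional distributions.*

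This includes all the test functions of [1,2], with no boundary condition imposed on them.

For the tagged particle, assume $\rho_0\ge c_0>0$ a.e., and let $x_n/n\to u_0$. Let $\mathbf X_t$ be the position of the last particle initially at or to the left of $x_n$. Define $u_t$, and choose $u^n_t$, by
$$m_t(u_t)=m_0(u_0),\qquad m^n_t(u^n_t)=m^n_0(x_n).$$
Put $\zeta_t=h_t(u_t)-h_0(u_0)$. Call $t$ *regular*, with density $\varrho_t$, in each of these cases:

* $t>0$ and $u_t$ is not an atom, with $\varrho_t=\rho_t(u_t)$;
* $t=0$ and $\rho_0^n(y_n)\to\varrho_0$ whenever $y_n/n\to u_0$;
* $\rho^n_0\equiv\rho$ is a fixed constant, with $\varrho_t=\rho$.

**Theorem 3 (tagged particle).** *Under these assumptions and those of Theorem 2,*
$$n^{-1/2}(\mathbf X_t-nu^n_t)\Rightarrow\zeta_t/\varrho_t$$
*on every compact set of regular times. In the slow bond model with $\beta=1$, if $t>0$ is fixed and $\sqrt n\,u_t^n\to0$, then the limit in law is*
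$$\zeta_t^+/\rho_t(0+)-\zeta_t^-/\rho_t(0-).$$

The last law is in general not Gaussian. It arises when the deterministic trajectory meets the slow bond.

**Theorem 4 (Fano factors).**

1. *Always $1/3\le F_n(a,b)\le1$. Under (W), every subsequence has a further subsequence satisfying (F).*
2. *A block of $k$ equal weights has Fano factor $1$ if $k=1$, and $(k+1)/(3k)$ if $k\ge2$.*
3. *For $W=du+\alpha^{-1}\delta_0$, every $F(0)\in[1/3,1]$ arises from weights satisfying (P). For $\rho_0=\mathbf 1_{(-\infty,0)}$ and $t>0$, $\operatorname{Var}N_t(0)$ is strictly increasing in $F(0)$.*

For example, $k$ consecutive bonds of microscopic rate $k\alpha/n$ give the same hydrodynamics and equilibrium fluctuations for all $k$. Their non-equilibrium fluctuations are all different.

**Theorem 5 (very slow bond).** *Consider the slow bond model with $\beta>1$, and assume (I). Put $\lambda=\alpha n^{2-\beta}$ and*
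$$p_s^+=\rho_s(0-)(1-\rho_s(0+)),\qquad p_s^-=\rho_s(0+)(1-\rho_s(0-)).$$

1. *If $\beta<2$, then $\lambda^{-1/2}(J_t(0)-\bar J_t(0))\Rightarrow\int_0^t\sqrt{p^+_s+p^-_s}\,dB_s$, with $B$ a standard Brownian motion. In equilibrium at density $\rho\in(0,1)$ and with $x_n=0$, $\lambda^{-1/2}\mathbf X_t\to\rho^{-1}\sqrt{2\chi(\rho)}\,B_t$ in finite-dimensional distributions.*
2. *If $\beta=2$, then $J_\cdot(0)$ converges in the Skorokhod topology to the difference of independent Poisson processes with intensities $\alpha p_s^+$ and $\alpha p_s^-$.*
3. *If $\beta>2$, then $J_\cdot(0)$ vanishes on $[0,T]$ with probability tending to one.*

### Martingale facts

We use three standard facts. The martingales are square integrable and start at zero.

* **(M1)** If the jumps of $M^n$ are bounded by constants tending to zero, and $\langle M^n\rangle_T$ converges in probability to a constant $\sigma^2$, then $M^n_T\to\mathcal N(0,\sigma^2)$ in law [15, Ch. VIII].
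* **(M2)** If finitely many counting processes have no common jumps, and their compensators converge in probability to continuous deterministic functions, then they converge to independent Poisson processes with those mean functions [15, Ch. VIII].
* **(M3)** (Burkholder–Rosenthal.) If $\langle M\rangle_T\le d^2$ and the jumps are bounded by $\varepsilon$, then $\|M_T\|_p\le C_p(d+\varepsilon)$ for $p\ge2$.

## 3. One-particle estimates

**Lemma 6.** *Let $\sigma:\mathbb Z\to\mathbb R$ be strictly increasing and let $\inf_x\mu_x>0$. Let $V$ jump from $x$ to $x\pm1$ at rate $1/(\mu_x|\sigma_{x\pm1}-\sigma_x|)$, and assume these rates are bounded. Then*
$$G_t(x,y):=\frac1{\mu_y}\int_0^tP_x(V_s=y)\,ds=E_x(\sigma_{V_t}-\sigma_y)^\pm-(\sigma_x-\sigma_y)^\pm .$$
*The kernel $G_t$ is symmetric and $1$-Lipschitz in $\sigma_y$. For every finite interval $I\ni x$,*
$$G_t(x,y)\le \frac t{\mu([x\wedge y,x\vee y])},\qquad G_t(x,x)\le\operatorname{diam}\sigma(I)+\frac t{\mu(I)} .$$

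*Proof.* The expected total variation of $\sigma_V$ on $[0,t]$ is at most $2t/\inf\mu$. Hence Dynkin's formula applies to $(\sigma-\sigma_y)^\pm$, which the generator maps to $\mathbf 1_y/\mu_y$. This gives the identity. The identity shows that $G_t(x,\cdot)$ is $1$-Lipschitz in $\sigma$ and nonincreasing away from $x$. Symmetry is reversibility. Both bounds now follow from $\sum_yG_t(x,y)\mu_y=t$. ∎

We apply the lemma to two walks.

**The height walk** $Z^n$ has $\sigma_x=x/n$ and $\mu_x=w_x$. Write $Q^n_t$ for its semigroup and $g_t$ for its kernel $G_t$.

**The particle walk** $X$ has $\mu_x=1/n$ and $\sigma=S$, where $S_{x+1}-S_x=w_x$. It crosses edge $x$ at rate $n/w_x$. Write $\mathcal L$ for its generator and $p_t(x,y)$ for its transition probabilities, and put
$$r_\delta(x)=n\int_0^\delta p_s(x,x)\,ds=\tfrac12E_x|S_{X_\delta}-S_x|.$$

We construct $\eta$ by stirring, with independent Poisson clocks on the edges. Tracing sites backwards gives $\rho^n_t(x)=E_x\rho_0^n(X_t)$.

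### The mild formula

The processes
$$M_t(x)=J_t(x)-\frac n{w_x}\int_0^t(\eta_s(x)-\eta_s(x+1))\,ds$$
are martingales without common jumps, and $d\langle M(x)\rangle_t=(n/w_x)D_t(x)\,dt$.

Since $H_t(x-1)-H_t(x)=\eta_t(x)$, the drift of $H_t(x)$ is $(n/w_x)(H_t(x-1)-2H_t(x)+H_t(x+1))$. This is the generator of $Z^n$ applied to $H_t$. For fixed $n$ the rates are bounded and $H_t$ grows at most linearly. Duhamel's formula therefore gives
$$m^n_t=Q^n_tm^n_0,\qquad h^n_t=Q^n_th^n_0+N^n_t,\qquad N^n_t(x)=\frac1{\sqrt n}\sum_y\int_0^tQ^n_{t-s}(x,y)\,dM_s(y). \tag{2}$$

**Lemma 7.** *Suppose $f_n\to f$ locally uniformly, $f$ is continuous, and $|f_n(u)|\le C(1+|u|)$. Then $Q^n_tf_n(u)\to Q_tf(u)$ locally uniformly on $[0,\infty)\times\mathbb R$, and the limit is continuous.*

*Proof.* Let $t_n\to t$ and $x_n/n\to u$. We realize $Z^n/n$ as the time change of $B+x_n/n-u$ defined with $W_n$ in place of $W$. This is valid because the local time at a lattice point before hitting a neighbour is exponential with mean $1/(2n)$. Write $\Lambda^n,\vartheta^n$ for the corresponding clock and its inverse. Let $T_{\mathcal B}$ be the hitting time of $\mathcal B$ by $B$.

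For $r<T_{\mathcal B}$, the function $\ell(r,\cdot)$ is continuous with compact support in $\mathbb R\setminus\mathcal B$, so $\Lambda^n(r)\to\Lambda(r)$. For $r>T_{\mathcal B}$, it is positive near a point of $\mathcal B$, so $\Lambda^n(r)\to\infty=\Lambda(r)$. Since $W$ has full support, $\Lambda$ is strictly increasing on $[0,T_{\mathcal B})$. Hence $\vartheta^n_{t_n}\to\vartheta_t$, and $Z^n_{t_n}/n\to Z_t$ almost surely.

For large integers $K$, Lemma 6 gives $E_{x_n}(Z^n_{t_n}/n-K)^+\le t_n/W_n([x_n/n,K])$, and similarly on the left. By (W), the variables $Z^n_{t_n}/n$ are uniformly integrable. Thus $Q^n_{t_n}f_n(x_n)\to Q_tf(u)$ along all such sequences, which proves the lemma. ∎

In particular, $m^n_t\to m_t$ locally uniformly, so $\rho^n_t$ has profile $\rho_t$. Passing to the limit in the discrete semigroup property shows that $\rho_s$ evolves into $\rho_t$ in time $t-s$.

### Truncation

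Lemma 6 and Markov's inequality give
$$P_x(X_t\ge z)\le\frac{nt}{(y-x)(S_z-S_y)}\qquad(x<y<z), \tag{3}$$
and a symmetric bound on the left. Fix $L,T$, and replace the initial data by zero outside $[-Kn,Kn]$. Apply (3) with $y=x+n$. For $|x|\le Ln$, $t\le T$ and large $n$, the replacement changes $\eta_t(x)$ with probability at most $\varepsilon_K$, where $\varepsilon_K\to0$ as $K\to\infty$.

We call data supported in $[-Kn,Kn]$, for a fixed $K$, *truncated*.

### Regularity of the mean density

Put $\mathcal E(f)=\sum_x(f(x+1)-f(x))^2/w_x$ and $j_t(x)=(\rho^n_t(x)-\rho^n_t(x+1))/w_x$.

**Lemma 8.** *For truncated data, $\mathcal E(\rho^n_t)\le C/t$. The functions $j$ are bounded and equicontinuous on compact subsets of $(0,\infty)\times\mathbb R$, uniformly in $n$.*

*Proof.* Use the norm $\|f\|^2=n^{-1}\sum_xf(x)^2$. Then $\mathcal E(f)=-\langle f,\mathcal Lf\rangle$ and $\|\rho_0^n\|\le C$. Also $\mathcal L\rho^n_t(x)=n(j_t(x-1)-j_t(x))$. For $k=0,1$, the spectral theorem gives
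$$\int(\partial_t^kj_t)^2dW_n=\mathcal E(\mathcal L^k\rho^n_t)\le Ct^{-2k-1},\qquad\int(\partial_u\partial_t^kj_t)^2du=\|\mathcal L^{k+1}\rho^n_t\|^2\le Ct^{-2k-2}.$$
By the second estimate, $j$ and $\partial_tj$ are uniformly $\frac12$-Hölder in $u$. Since $\inf_nW_n([-1,1])>0$, the first estimate then bounds both locally. ∎

Call $x_n$ a *left sequence for $u$* if $x_n/n\to u$ and
$$\lim_{\varepsilon\downarrow0}\limsup_nW_n([u-\varepsilon,x_n/n))=0.$$
Define *right sequences* in the same way, using $[x_n/n,u+\varepsilon]$. The following facts come directly from (W).

* Every $u\notin\mathcal B$ has sequences of both kinds: approach $u$ slowly enough from either side.
* If $u$ is not an atom, every sequence with $x_n/n\to u$ is of both kinds.
* For a window, $a_n$ is a left sequence and $b_n$ is a right sequence.

In the slow bond model, for any $\beta$, a sequence $x_n=o(n)$ is a left sequence for $0$ if $x_n\le0$. It is a right sequence if $x_n\ge1$.

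**Lemma 9.** *Let $x_n$ be a left sequence for $u$, and let $t_n\to t>0$. Then $\rho_t(u-)$ exists,*
$$\rho^n_{t_n}(x_n)\to\rho_t(u-),\qquad\text{and}\qquad\lim_{\delta\downarrow0}\limsup_nr_\delta(x_n)=0.$$
*The analogous statements hold on the right.*

*Proof.* Let $I=\{\lceil n(u-\varepsilon)\rceil,\dots,x_n\}$. Then $\operatorname{diam}S(I)=W_n([u-\varepsilon,x_n/n))$ and $|I|/n\to\varepsilon$. Lemma 6 gives the claim about $r_\delta$.

The oscillation of $\rho^n_{t_n}$ on $I$ vanishes as $n\to\infty$ and then $\varepsilon\to0$. For truncated data this follows from the boundedness of $j$, and truncation extends it to all data. The average of $\rho^n_{t_n}$ on $I$ converges to $(m_t(u-\varepsilon)-m_t(u))/\varepsilon$. Hence these difference quotients and $\rho^n_{t_n}(x_n)$ converge to the same limit. ∎

## 4. Correlations and the noise at a barrier

In Lemmas 10 and 11, the initial law is a product measure whose means $\rho_0^n$ have profile $\rho_0$. Deterministic configurations are allowed.

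For $x\ne y$, let $\varphi_t(x,y)=\operatorname{Cov}(\eta_t(x),\eta_t(y))$. Let $(X,Y)$ be two stirring particles, with generator $\mathcal L_2$. Define
$$\gamma_t(x,y)=\frac n{w_z}\big(\rho^n_t(z+1)-\rho^n_t(z)\big)^2\quad\text{if }\{x,y\}=\{z,z+1\},$$
and $\gamma_t(x,y)=0$ otherwise.

The function $E[\eta_t(x)\eta_t(y)]$ is annihilated by $\partial_t-\mathcal L_2$, while $(\partial_t-\mathcal L_2)(\rho^n_t\otimes\rho^n_t)=\gamma_t$. Therefore
$$\partial_t\varphi_t=\mathcal L_2\varphi_t-\gamma_t,\qquad\varphi_t(x,y)=-E_{x,y}\int_0^t\gamma_{t-s}(X_s,Y_s)\,ds\le0. \tag{4}$$
We also use the identity
$$ED_t(z)=\chi(\rho^n_t(z))+\chi(\rho^n_t(z+1))+\big(\rho^n_t(z+1)-\rho^n_t(z)\big)^2-2\varphi_t(z,z+1). \tag{5}$$

**Lemma 10.** *Let $t_n\to t>0$, and let $x_n$ be a left or right sequence. Let $y_n\ne x_n$. Suppose that either $y_n$ is a left or right sequence, or $y_n/n$ stays in a compact subset of $\mathbb R\setminus\mathcal B$. Then $\varphi_{t_n}(x_n,y_n)\to0$.*

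*Proof.* We may assume the data are truncated. Put $\Gamma_t(x)=\sum_y\gamma_t(x,y)$. The martingale $s\mapsto\rho^n_{t-s}(X_s)$ has bracket $\int\Gamma_{t-s}(X_s)\,ds$. Hence, for $\delta\le t$,
$$E_x\int_0^\delta\Gamma_{t-s}(X_s)\,ds=\operatorname{Var}_x\rho^n_{t-\delta}(X_\delta)\le\min\big\{\tfrac14,\ 2\mathcal E(\rho^n_{t-\delta})\,r_\delta(x)\big\}. \tag{6}$$
Here we used $|f(y)-f(x)|^2\le\mathcal E(f)|S_y-S_x|$. This bounds the contribution of $s\le\delta$ to (4).

For $s\ge\delta$, put $\pi_s=p_s(x,\cdot)+p_s(y,\cdot)$. Apply the inequality in (4) to the initial configuration $\mathbf 1_{\{x,y\}}$. It gives
$$P_{x,y}(\{X_s,Y_s\}=\{z,z+1\})\le\pi_s(z)\pi_s(z+1).$$
Since $p_s(x,x)$ is nonincreasing in $s$, we have $p_s(x,z)^2\le p_{2s}(x,x)\le r_\delta(x)/(n\delta)$. The contribution of $s\ge\delta$ to (4) is at most
$$\sup_{s\ge\delta,\,z}\pi_s(z)\cdot\int_0^t\sum_z\pi_s(z)\Gamma_{t-s}(z)\,ds .$$
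The integral is at most $1/2$, by (6) with $\delta=t$. Altogether,
$$|\varphi_t(x,y)|\le2\mathcal E(\rho^n_{t-\delta})\,r_\delta(x)+\frac{\sqrt{r_\delta(x)}+\sqrt{r_\delta(y)}}{2\sqrt{n\delta}} .$$
For fixed $\delta$, both $r_\delta(x_n)$ and $r_\delta(y_n)$ are bounded, by Lemma 6. Let $n\to\infty$ and then $\delta\to0$, using Lemmas 8 and 9. ∎

Now consider the reservoir system on $\{a,\dots,b\}$. Put $\theta_x=(S_x-S_a)/R$ and $\omega_z=w_z/R$. The stationary mean at $x$ is $1-\theta_x$.

The stationary covariance $\varphi^*$ vanishes when an argument is $a$ or $b$. For interior pairs, the computation behind (4) gives $\mathcal L_2\varphi^*=\gamma^*$, where $\gamma^*$ equals $nw_z/R^2$ on the pair $\{z,z+1\}$ and is zero on non-adjacent pairs. Let $\tau$ be the first time that $X$ or $Y$ is in $\{a,b\}$. Then
$$\varphi^*(x,y)=-E_{x,y}\int_0^\tau\gamma^*(X_s,Y_s)\,ds\le0, \tag{7}$$
and, as in (5),
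$$F_n(a,b)=\sum_{a\le z<b}\omega_z\big[\chi(\theta_z)+\chi(\theta_{z+1})+\omega_z^2-2\varphi^*(z,z+1)\big]. \tag{8}$$

**Lemma 11.** *Let $(a_n,b_n)$ be a window at $u$ as in (F), and let $t>0$. Then*
$$\sum_{a_n\le z<b_n}w_z\,ED_t(z)\to W(\{u\})\,A_t(u).$$

*Proof.* We may assume the data are truncated. Write $\rho_\pm=\rho_t(u\pm)$ and $\Delta=\rho_+-\rho_-$. All errors below are uniform over sites of the window.

In the normalization of Lemma 6, the Green kernel of $X$ killed at $\{a_n,b_n\}$ is at most $R_n$. Hence $E_{x,y}\tau\le R_n(b_n-a_n)/n\to0$. Choose $\delta_n\to0$ with $\sup_{x,y}P_{x,y}(\tau>\delta_n)\to0$, and put $\tau'=\tau\wedge\delta_n$.

By Lemma 9, $\sum_{a_n\le z<b_n}w_zj_t(z)\to-\Delta$. By the equicontinuity in Lemma 8, $R_nj_{t-s}(z)=-\Delta+o(1)$ uniformly for $s\le\delta_n$. Therefore, in the window,
$$\rho^n_t(x)=\rho_-+\theta_x\Delta+o(1),\qquad\gamma_{t-s}=(\Delta^2+o(1))\,\gamma^*\quad(s\le\delta_n). \tag{9}$$

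Dynkin's formula gives
$$\varphi_t(x,y)=E\,\varphi_{t-\tau'}(X_{\tau'},Y_{\tau'})-E\int_0^{\tau'}\gamma_{t-s}(X_s,Y_s)\,ds,$$
$$\varphi^*(x,y)=E\,\varphi^*(X_{\tau'},Y_{\tau'})-E\int_0^{\tau'}\gamma^*(X_s,Y_s)\,ds .$$
On $\{\tau\le\delta_n\}$, one particle is at $a_n$ or $b_n$ at time $\tau'$. So the first term in the first line is $o(1)$, by Lemma 10. The first term in the second line is $o(1)$, by the boundary condition. In particular, $E\int_0^{\tau'}\gamma^*$ is bounded, because $|\varphi^*|\le1$. Now (9) yields
$$\varphi_t(x,y)=\Delta^2\varphi^*(x,y)+o(1). \tag{10}$$

Insert (9) and (10) in (5), and use
$$\chi(\rho_-+\theta\Delta)=(1-\theta)\chi(\rho_-)+\theta\chi(\rho_+)+\Delta^2\chi(\theta),\qquad\sum_z\omega_z(\theta_z+\theta_{z+1})=1.$$
By (8), we obtain
$$\sum_z\omega_zED_t(z)=\chi(\rho_-)+\chi(\rho_+)+\Delta^2F_n(a_n,b_n)+o(1).\qquad∎$$

## 5. Proof of Theorem 1

We use the following *transfer principle*. Suppose $\Phi_n(\eta^n)\to c$ for every deterministic sequence with a given profile. Then the same convergence holds in probability for random sequences with that profile. To see this, metrize convergence of profiles. The random sequence lies, with probability tending to one, in balls of radii tending to zero, and $\Phi_n\to c$ uniformly on those balls.

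Apply this with $\Phi_n$ the distance between the conditional law of $N^n$ and its claimed limit. It then suffices to prove Theorem 1 for deterministic $\eta_0$.

### Step 1. Increment bounds

By (2), the increments $N^n_t(x)-N^n_t(x')$ and $N^n_{t+\delta}(x)-N^n_t(x)$ are terminal values of martingales with jumps at most $n^{-1/2}$. We bound their brackets using $D\le1$ and reversibility.

For the spatial increment, Lemma 6 bounds the bracket by
$$\tfrac12\big[g_{2t}(x,x)+g_{2t}(x',x')-2g_{2t}(x,x')\big]\le|x-x'|/n. \tag{11}$$
For the time increment, put $k(s)=Q^n_s(x,x)/w_x$, which is nonincreasing. The bracket is at most
$$\int_0^\delta k(2s)\,ds+\int_0^t\big[k(2s+2\delta)-2k(2s+\delta)+k(2s)\big]ds\le\tfrac32g_\delta(x,x). \tag{12}$$
Here the second integrand was bounded by $k(2s)-k(2s+\delta)$.

Taking $t=0$ in (12) and using Lemma 6 shows that $N^n_s(u)$ is bounded in $L^2$ for fixed $(s,u)$. Hence $\eta_s$ has profile $\rho_s$.

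### Step 2. A law of large numbers for the noise intensity

We claim that, for $\psi\in C_c(\mathbb R\setminus\mathcal B)$ and $T>0$,
$$\int_0^T\!\!\int\psi D_t\,dW_n\,dt\to\int_0^T\!\!\int\psi A_t\,dW\,dt\quad\text{in }L^2. \tag{13}$$
Write $\Psi_t=\int\psi D_t\,dW_n$ and $c_t=\int\psi A_t\,dW$. The variables $\Psi_t$ are uniformly bounded.

*Convergence of means.* Fix $t>0$. We may assume that $\psi$ is supported in a compact interval $U\subset\mathbb R\setminus\mathcal B$ whose endpoints are not atoms. Let $z_n(\theta)/n$ and $u(\theta)$ be the quantile functions of $W_n|_U$ and $W|_U$. Then
$$E\Psi_t=\int_0^{W_n(U)}\psi(z_n(\theta)/n)\,ED_t(z_n(\theta))\,d\theta .$$
Since $W$ has full support, $z_n(\theta)/n\to u(\theta)$ for all $\theta\in(0,W(U))$.

If $u(\theta)$ is not an atom, the integrand tends to $\psi(u(\theta))A_t(u(\theta))$, by (5) and Lemmas 9 and 10.

The remaining $\theta$ form countably many intervals $\Theta_v=\{\theta:u(\theta)=v\}$, one for each atom $v$. The set of $\theta$ for which edge $z_n(\theta)$ lies in the window at $v$ is an interval. Its endpoints converge to those of $\Theta_v$. By Lemma 11, the integral over $\Theta_v$ tends to $\psi(v)A_t(v)W(\{v\})$.

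Dominated convergence now gives $E\Psi_t\to c_t$.

*Concentration.* Let $0<s<t$. The convergence just proved holds for every deterministic initial sequence with a profile, and $\eta_s$ has profile $\rho_s$. The Markov property and the transfer principle give $E[\Psi_t\mid\mathcal F_s]\to c_t$ in probability. Hence $E[(\Psi_s-c_s)(\Psi_t-c_t)]\to0$. Integrating over $s$ and $t$ proves (13).

### Step 3. Finite-dimensional distributions

Take finitely many $f_i\in C_c(\mathbb R\setminus\mathcal B)$ and $t_i\le T$. Put
$$\phi^n_s=\sum_i\mathbf 1_{s\le t_i}Q^n_{t_i-s}f_i,\qquad\phi_s=\sum_i\mathbf 1_{s\le t_i}Q_{t_i-s}f_i.$$
By (2) and reversibility,
$$\sum_i\int f_iN^n_{t_i}\,dW_n=\frac1{\sqrt n}\sum_y\int_0^Tw_y\phi^n_s(y)\,dM_s(y).$$
The martingale on the right has jumps at most $n^{-1/2}\sum_i\int|f_i|\,dW_n\to0$. Its bracket is $\int_0^T\!\int(\phi^n_s)^2D_s\,dW_n\,ds$.

First insert a cutoff $\psi\in C_c(\mathbb R\setminus\mathcal B)$ in the bracket. By Lemma 7, $\psi(\phi^n)^2\to\psi\phi^2$ uniformly. The limit can be approximated uniformly by functions that are piecewise constant in time. By (13), the bracket with the cutoff converges in probability to $\int_0^T\!\int\psi\phi_s^2A_s\,dW\,ds$.

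To remove the cutoff, let $f$ be one of the $f_i$. Reversibility gives
$$\int_{|v|>K}(Q^n_sf)^2dW_n\le\|f\|_\infty\sum_xw_x|f(x/n)|\,P_x(|Z^n_s|>Kn).$$
By the tail bound in the proof of Lemma 7, this vanishes as $n\to\infty$ and then $K\to\infty$, uniformly in $s\le T$. For a neighbourhood $O$ of a point $v\in\mathcal B$,
$$\int_O(Q^n_sf)^2dW_n\le\sup_O|Q^n_sf|\int|f|\,dW_n.$$
This vanishes uniformly in $s\le T$ as $n\to\infty$ and then $O\downarrow\{v\}$, by Lemma 7 and $Q_sf(v)=0$.

Thus the bracket converges in probability to $\int_0^T\!\int\phi_s^2A_s\,dW\,ds$. By the stochastic Fubini theorem, this is the variance of $\sum_i\int f_iN_{t_i}\,dW$. By (M1), the variables $\int f_iN^n_{t_i}\,dW_n$ converge jointly to $\int f_iN_{t_i}\,dW$.

It remains to pass to point values. For $u\notin\mathcal B$, take $f\ge0$ supported within $\varepsilon$ of $u$, with $\int f\,dW=1$. By (11),
$$\limsup_n\Big\|N^n_t(u)-\int fN^n_t\,dW_n\Big\|_2\le\sqrt\varepsilon .$$
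The limit field is $L^2$-continuous on $\mathbb R\setminus\mathcal B$. Indeed, $A\le1$ gives
$$E|N_t(u)-N_t(v)|^2\le\tfrac12e^{2t}\big[\mathcal G(u,u)+\mathcal G(v,v)-2\mathcal G(u,v)\big].$$
Letting $\varepsilon\to0$ gives joint convergence at points outside $\mathcal B$.

If $x_n/n\to u\in\mathcal B$, Lemma 6 gives $g_t(x_n,x_n)\to0$. So $N^n_t(u)\to0$ in $L^2$, by (12).

### Step 4. Tightness under (P)

Work on $[0,T]\times[-L,L]$. For $\delta\le1$, apply Lemma 6 to an interval of $\lceil n\delta^{1/(1+\kappa)}\rceil$ sites. This gives $g_\delta(x,x)\le C\delta^{1/(1+\kappa)}$. With $\nu=1/(2+2\kappa)$, (M3), (11) and (12) yield
$$\|N^n_t(x)-N^n_{t'}(x')\|_p\le C_p\big(|t-t'|^\nu+|(x-x')/n|^{1/2}+n^{-1/2}\big).$$

Use the grid with space mesh $1/n$ and time mesh $n^{-1-\kappa}$. For distinct grid points, the term $n^{-1/2}$ is absorbed by the other two. Kolmogorov's criterion, with $p$ large, shows that the bilinear interpolations of the grid values are tight in the uniform topology. It also bounds their suprema in $L^p$.

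By (P), each edge has rate at most $n^{1+\kappa}/c$. During one time step, $N^n(x)$ therefore oscillates by at most $n^{-1/2}(\Pi+1/c)$, where $\Pi$ is Poisson with mean at most $1/c$. There are $O(n^{2+\kappa})$ pairs of an edge and a time step. So the uniform distance between $N^n$ and its interpolation has $L^p$ norm $O(n^{-1/2+(2+\kappa)/p})$. This tends to zero for large $p$, which completes the proof. ∎

## 6. Proofs of Theorems 2–5

### Proof of Theorem 2

Under (I), $\eta_0$ has profile $\rho_0$. By Theorem 1, $(h_0^n,N^n)$ converges to the independent pair $(h_0,N)$. By the growth condition in (I), Lemma 7 and the extended continuous mapping theorem, $Q^n_th^n_0\Rightarrow Q_th_0$ jointly with this pair. Now (2) gives the convergence of $h^n$, with or without (P). The centred and normalized current is $h^n_t-h^n_0$.

Summation by parts writes the density field as
$$\sum_xh^n_t(x)\big[f(\tfrac{x+1}n)-f(\tfrac xn)\big].$$
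For compactly supported $f$, these Riemann–Stieltjes sums converge to $\int h_t\,df$.

In the slow bond model, the constants in (P) do not depend on $L$. Step 4 then gives $\sup_{n,u}E\sup_{t\le T}|N^n_t(u)|<\infty$. Also $E_x|Z^n_t-x|/n=2g_t(x,x)\le C$ for $t\le T$, so
$$|Q^n_th^n_0(u)|\le C(1+|u|)\sup_v\frac{|h_0^n(v)|}{1+|v|}.$$
These two bounds control the tails of the sums when $\int(1+|u|)\,|df|<\infty$. ∎

### Proof of Theorem 3

Particles keep their order, so $H_t(\mathbf X_t)=H_0(x_n)$.

The profile $\rho_t$ depends only on $\rho_0$ and $W$. Approximating $\rho_0$ by discrete data bounded below by $c_0$ shows that $\rho_t\ge c_0$. Thus $m_t$ is strictly decreasing and onto, and $u_t$ is well defined and continuous.

The nonincreasing functions $H_t/n$ and $m^n_t$ converge locally uniformly to $m_t$. Hence $u^n_t$ exists for $t\le T$ and large $n$, and $u^n_t\to u_t$ uniformly on $[0,T]$. Likewise $\mathbf X_t/n\to u_t$ uniformly on $[0,T]$, in probability.

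The identity $H_t(\mathbf X_t)=H_0(x_n)$ and Theorem 2 now give
$$\sqrt n\,\big(m^n_t(u^n_t)-m^n_t(\mathbf X_t)\big)=h^n_t(\mathbf X_t)-h^n_0(x_n)\Rightarrow\zeta_t. \tag{14}$$
The slope of $m^n_t$ on $((x-1)/n,x/n)$ is $-\rho^n_t(x)$. So the left side of (14) equals $n^{-1/2}(\mathbf X_t-nu^n_t)$ times an average of $\rho^n_t$ between $nu^n_t$ and $\mathbf X_t$.

At a regular time $t$, we have $\rho^n_{t_n}(y_n)\to\varrho_t$ whenever $t_n\to t$ and $y_n/n\to u_t$. In the first case of the definition this is Lemma 9. In the second it follows from (3), and in the third it is trivial. Consequently, on a compact set of regular times, $\varrho$ is continuous and at least $c_0$, and the averages converge to it uniformly in probability. Dividing (14) by these averages proves the first claim.

For the second claim, Lemma 9 shows that the slopes of $m^n_t$ in shrinking neighbourhoods to the right and left of $0$ tend to $-\rho_t(0+)$ and $-\rho_t(0-)$. Put $\Xi_n=\mathbf X_t/\sqrt n$. Since $\sqrt n\,u^n_t\to0$, the left side of (14) equals
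$$(\rho_t(0+)+o_P(1))\,\Xi_n^+-(\rho_t(0-)+o_P(1))\,\Xi_n^-+o(1).$$
Inverting this piecewise linear relation finishes the proof. ∎

### Proof of Theorem 4

(1) Since $D\le1$, we have $F_n\le1$. The trapezoid rule gives
$$\omega_z\big[\chi(\theta_z)+\chi(\theta_{z+1})\big]=\int_{\theta_z}^{\theta_{z+1}}2\chi-\tfrac13\omega_z^3.$$
So (8) becomes
$$F_n(a,b)=\frac13+\frac23\sum_z\omega_z^3-2\sum_z\omega_z\varphi^*(z,z+1). \tag{15}$$
By (7), this is at least $1/3$. Windows exist by (W): take the edges in $[u-\varepsilon_n,u+\varepsilon_n]$, with $\varepsilon_n\to0$ slowly. There are countably many atoms, so a diagonal argument gives (F) along a subsequence.

(2) For $k=1$, $D\equiv1$. For $k\ge2$ and sites $0,\dots,k$, substitution in $\mathcal L_2\varphi^*=\gamma^*$ verifies the classical formula [16]
$$\varphi^*(x,y)=-\frac{x(k-y)}{k^2(k-1)},\qquad x<y.$$
Then (15) equals $\frac13+\frac2{3k^2}+\frac{k-2}{3k^2}=\frac{k+1}{3k}$.

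(3) Place at the origin a block of $k$ edges of total weight $1/\alpha$, and give all other edges weight $1/n$. For fixed $k\ge2$, the Fano factor of the block is continuous in its weights. It equals $(k+1)/(3k)$ for equal weights. By (15), it tends to $1$ when one weight dominates. So every value in $(1/3,1)$ occurs. A single edge gives $1$. A block of $k_n$ equal edges, with $k_n\to\infty$ and $k_n=o(n)$, gives $1/3$. In all these cases $w_x\ge c/n$, so (P) holds.

The profile $\rho_t$ does not depend on $F(0)$. Hence $\operatorname{Var}N_t(0)$ is affine in $F(0)$, with slope
$$\alpha^{-1}\int_0^tq_{t-s}(0,0)^2\big(\rho_s(0+)-\rho_s(0-)\big)^2ds.$$
Lemma 9, applied to the single bond, gives $m_t(0)=\alpha\int_0^t(\rho_s(0-)-\rho_s(0+))\,ds$. Suppose the slope were zero. Then $m_s(0)=E_0Z_s^-$ would vanish for all $s\le t$. By symmetry, $Z$ would vanish identically on $[0,t]$. This is impossible because $\vartheta_t>0$. ∎

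### Proof of Theorem 5

Here $w_0=n/\lambda\to\infty$. Sites $0$ and $1$ are a left and a right sequence for $0$. For deterministic initial data and $t>0$, Lemmas 9 and 10 give
$$E[\eta_t(0)(1-\eta_t(1))]\to p^+_t,\qquad E[\eta_t(1)(1-\eta_t(0))]\to p_t^-.$$
The concentration argument of Step 2 and the transfer principle then give, in probability,
$$\int_0^t\eta_s(0)(1-\eta_s(1))\,ds\to\int_0^tp^+_s\,ds,\qquad\int_0^t\eta_s(1)(1-\eta_s(0))\,ds\to\int_0^tp^-_s\,ds. \tag{16}$$
Multiplied by $\lambda$, the left sides are the compensators of the numbers of right and left crossings. So (M2) proves part 2. Part 3 holds because $\lambda\to0$.

Now let $1<\beta<2$. By (2),
$$\lambda^{-1/2}(J_t(0)-\bar J_t(0))=\sqrt{w_0}\,Q^n_th^n_0(0)+\sqrt{w_0}\,N^n_t(0).$$
Until it hits $0$, $Z^n$ is a simple random walk with rate $n^2$ in each direction. Up to that time, $e^{-|Z^n_s|/n-2s}$ is a supermartingale. Hence $Q^n_s(y,0)\le e^{2T-|y|/n}$ for $s\le T$. For $y\ne0$, reversibility gives $Q^n_s(0,y)=Q^n_s(y,0)/(nw_0)$. Therefore
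$$\sup_{s\le T}\sum_{y\ne0}(1+|y|/n)\,Q^n_s(0,y)\le C/w_0. \tag{17}$$
Since $h^n_0(0)=0$, (I) and (17) show that $\sqrt{w_0}\,Q^n_th^n_0(0)\to0$ in probability, uniformly on $[0,T]$.

Next, $(w_0/w_y)Q^n_s(0,y)=Q^n_s(y,0)\le1$. So (2) and (17) give
$$E\big|\sqrt{w_0}N^n_t(0)-\lambda^{-1/2}M_t(0)\big|^2\le\int_0^t\Big[(1-Q^n_s(0,0))^2+\sum_{y\ne0}\frac{w_0}{w_y}Q^n_s(0,y)^2\Big]ds\le\frac C{w_0}.$$
The martingale $\lambda^{-1/2}M(0)$ has vanishing jumps and bracket $\int_0^tD_s(0)\,ds$. Thus (16) and (M1) give the finite-dimensional limit.

For tightness, use (12) and $g_\delta(0,0)\le\delta/w_0$. The bracket associated with a time increment $\delta$ of $\sqrt{w_0}N^n(0)$ is at most $3\delta/2$, and the jumps are at most $\lambda^{-1/2}$. The argument of Step 4 applies with time mesh $1/\lambda$.

Finally, in equilibrium with $x_n=0$, we have $\bar J=0$ and $J_t(0)=H_t(0)-H_t(\mathbf X_t)$. The configuration $\eta_t$ is i.i.d. Bernoulli. By the strong law of large numbers, for each $\varepsilon>0$ the variable
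$$\sup_x\big(|H_t(0)-H_t(x)-\rho x|-\varepsilon|x|\big)$$
is finite, and its law does not depend on $n$. Hence $|J_t(0)-\rho\mathbf X_t|\le\varepsilon|\mathbf X_t|+O_P(1)$. Since $\varepsilon$ is arbitrary, $\lambda^{-1/2}(J_t(0)-\rho\mathbf X_t)\to0$ in probability. ∎
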